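\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,slashed}
\newtheorem{theorem}{Theorem}
\newcommand{\der}{\partial}
\newcommand{\we}{\wedge}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\tr}{\operatorname{tr}}

\title{\bf\normalsize EXACT QUANTIZATION OF THE DE DONDER-WEYL BRACKETS\\
OF VIELBEIN GRAVITY AND ITS CLASSICAL LIMIT}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
The Dirac algebra of Hamiltonian $(n-1)$-forms of vielbein gravity is determined
in all dimensions $n\ge4$ and quantized exactly. The wave functions depend on a
hypersurface element and on the vielbein components along it. The scalar product
is positive and the gauge transformations act unitarily. We show that a linear
wave equation on the space of field and space-time variables cannot have general
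relativity as its classical limit if its solutions are determined by locally
prepared Cauchy data. In place of such an equation we require the mean Lorentz and
diffeomorphism charges to vanish on all hypersurfaces. Every Einstein metric then
gives an exact solution. Conversely, every nondegenerate classical limit of
solutions is an Einstein metric, and the existence of a space-time vielbein is
part of the conclusion. The new equations constrain mean values and leave the
shape of the wave packets free.
\end{abstract}

\section{Introduction}

Approaches to quantum gravity can be distinguished by what the quantum state
depends on. Its arguments may be
\begin{itemize}
\item[1)] the fields on a whole Cauchy surface (canonical and loop quantization),
\item[2)] the fields on the boundary of a region (path integrals, spin foams),
\item[3)] a point of space-time and the values of the fields there.
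\end{itemize}
The third choice is made in precanonical quantization \cite{K99}. It starts from
the De Donder-Weyl (DW) Hamiltonian theory, in which each field has $n$
polymomenta and observables are differential forms with a Poisson bracket
\cite{K98}. The basic $(n-1)$-forms
$\varpi_\mu=\iota_{\der_\mu}(dx^0\we\dots\we dx^{n-1})$ are represented by
$\gamma_\mu/\varkappa$, where $1/\varkappa$ is a small volume.

Kanatchikov \cite{K13} applied this scheme to vielbein gravity. He quantized some
of the generalized Dirac brackets \cite{K08} and obtained
\begin{equation}\label{pse}
\hat e^\beta_I=-i\hbar\varkappa\kappa\,\bar\gamma^J\frac{\der}{\der\omega^{IJ}_\beta},
\qquad i\hbar\varkappa\,\widehat{\slashed\nabla}\Psi=\hat H\Psi
\end{equation}
for a Clifford-valued wave function $\Psi(\omega,x)$, with $\kappa=8\pi G$. Three
of the difficulties listed in that paper concern us here. The brackets between the
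vielbein and the connection could not be quantized, the scalar product is
indefinite, and the Einstein equations were not recovered.

On the classical side, Vey \cite{Vey} later gave examples of Hamiltonian forms,
and Berra-Montiel, Cortes-Cruz and Molgado \cite{BCM} computed the generalized
inverse in the Dirac bracket for $n=4$. An Ehrenfest theorem for (\ref{pse}) is
sketched in \cite{K16}. It relates mean values of composite operators, but does
not show that they come from an Einstein metric. The teleparallel version
\cite{K23} and the recent applications \cite{PKKK} retain the Clifford
representation and an indefinite product.

In this paper we find all Hamiltonian $(n-1)$-forms (Theorem~\ref{t1}) and
represent their entire algebra in a Hilbert space (Theorem~\ref{t2}). We prove
that linear evolution laws such as (\ref{pse}) fail to describe colliding
gravitational waves (Theorem~\ref{t3}). We then give covariant equations for the
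wave function whose nondegenerate classical limits are exactly the Einstein
metrics (Theorems~\ref{t4} and~\ref{t5}).

Several ingredients are known. The momentum $\pi$ below is the Nester-Witten form
\cite{Nester}, which is conjugate to the coframe in the canonical formalism with
differential forms \cite{Nak}. For $n=4$ its restriction to a hypersurface leads
to the boundary phase space of \cite{CS}. The scarcity of Hamiltonian forms in
field theory goes back to Kijowski \cite{Kij}. Contracting a polysymplectic form
with a fixed direction in order to quantize it occurs in \cite{Blacker,McClain}.
Constraints are treated as vanishing Noether charges in \cite{GIMM}, and Kucha\v r
\cite{Kuchar} explains that the Hamiltonian constraint on all hypersurfaces of a
given space-time amounts to the Einstein equations. We use only the Gauss and
momentum constraints, and we do not assume a space-time metric. The recovery of a
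vielbein from simple bivectors is familiar from BF formulations \cite{Pleb,FKP}.

\section{DW Hamiltonian formulation and the Dirac algebra}

Let $M$ be connected and oriented, $n\ge4$ and $\eta=\mathrm{diag}(+,-,\dots,-)$.
We work in a trivialization of the Lorentz bundle, and a dot denotes contraction
of all Lorentz indices. With $\fe=\det(e^I_\mu)>0$ put
\begin{equation}\label{Sigma}
\Sigma^{\alpha\beta}_{IJ}:=\frac{\fe}{\kappa}\,e^{[\alpha}_Ie^{\beta]}_J
=\frac{\epsilon^{\alpha\beta\mu_3\dots\mu_n}\epsilon_{IJK_3\dots K_n}}{2\kappa(n-2)!}\,
e^{K_3}_{\mu_3}\cdots e^{K_n}_{\mu_n}.
\end{equation}
The Palatini Lagrangian
$\Sigma^{\alpha\beta}\cdot(\der_\alpha\omega_\beta+\omega_\alpha\omega_\beta)+\Lambda\fe/\kappa$
gives the constraints $\mathfrak p^\alpha_e\approx0$ and
$\mathfrak p^\alpha_{\omega_\beta}\approx\Sigma^{\alpha\beta}$ \cite{K13}. The
constraint surface $C$ has fibre coordinates $z^A=(e,\omega)$. Its polysymplectic
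form has the components
\[
\Omega^\mu=d\vartheta^\mu,\qquad \vartheta^\mu=\Sigma^{\mu\beta}\cdot d\omega_\beta ,
\]
where $d$ acts along the fibre. A form $F=F^\mu\varpi_\mu$ on $C$ is
\emph{Hamiltonian} if there is a vertical vector field $X_F$ with
$\iota_{X_F}\Omega^\mu=-dF^\mu$ for all $\mu$. Its bracket with any form or
function $G$ is
\begin{equation}\label{br}
\{F,G\}:=X_F(G).
\end{equation}

This is the Dirac bracket of \cite{K08,K13}. To see it, write the constraints as
$\mathfrak c^\mu_A=\mathfrak p^\mu_A-\vartheta^\mu_A$, so that the unconstrained
polysymplectic form is $d\mathfrak c^\mu_A\we dz^A+\Omega^\mu$. The extension
$F^\mu+\mathfrak c^\mu_AX_F^A$ has the Hamiltonian vector field
$X_F^A\der_A-\mathfrak c^\mu_B(\der_AX_F^B)\,\der/\der\mathfrak c^\mu_A$, which is
tangent to $C$. Its brackets with the constraints therefore vanish on $C$, and the
correction term in the Dirac bracket drops out for every choice of generalized
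inverse.

Let us introduce
\[
S^\mu:=\Sigma^{\mu\beta}\cdot\omega_\beta,\qquad
\pi^{\mu\gamma}_K:=-\frac{\der S^\mu}{\der e^K_\gamma}.
\]
By (\ref{Sigma}), $\pi^{\mu\gamma}_K$ is antisymmetric in $\mu,\gamma$. In frame
components, with $t^A=\omega_B{}^{AB}$,
\[
\pi^{AC}_K=\frac{\fe}{\kappa}\left(\omega_K{}^{AC}+\delta^A_Kt^C-\delta^C_Kt^A\right),
\qquad \pi^{AC}_C=(2-n)\frac{\fe}{\kappa}\,t^A .
\]
Thus $\omega\mapsto\pi$ is a linear isomorphism for each $e$. Since
$\vartheta^\mu=dS^\mu+\pi^{\mu\gamma}\cdot de_\gamma$, we have
$\Omega^\mu=d\pi^{\mu\gamma}_I\we de^I_\gamma$. Hence $F$ is Hamiltonian precisely
when
\begin{equation}\label{ham}
dF^\mu=Z_\gamma\cdot d\pi^{\mu\gamma}-Y^{\mu\gamma}\cdot de_\gamma,
\qquad Y^{\mu\gamma}=-Y^{\gamma\mu},
\end{equation}
and then $Z=X_F(e)$ and $Y=X_F(\pi)$.

We shall twice use the following observation. Let $f^1,\dots,f^m$ be smooth
functions of variables $z^A_j$, $j=1,\dots,m$, on a connected open set. If
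$\der f^i/\der z^A_j$ is antisymmetric in $i,j$, then
\begin{equation}\label{poly}
f^i=\sum_{k=0}^{m-1}c^{\,ij_1\dots j_k}_{A_1\dots A_k}\,z^{A_1}_{j_1}\cdots z^{A_k}_{j_k},
\end{equation}
with constant coefficients antisymmetric in the upper and in the lower indices.
Indeed, the $k$-th derivatives change sign when $i$ is exchanged with any $j_r$.
They are therefore totally antisymmetric in $i,j_1,\dots,j_k$, and vanish for
$k=m$.

To solve (\ref{ham}), vary $\pi_I$ by a constant bivector $P$ and $\pi_J$ by a
constant bivector $Q$. Equality of mixed derivatives gives
\[
P^{\mu\gamma}\,\delta_QZ^I_\gamma=Q^{\mu\gamma}\,\delta_PZ^J_\gamma .
\]
Let $Q$ be simple, and let $s$ be any vector outside its plane. As $n\ge4$, there
is a simple $P=s\we t$ whose plane meets that of $Q$ only at the origin. The two
sides lie in these two planes, so both vanish, and $\delta_QZ^I$ annihilates $s$.
It follows that $Z$ is independent of $\pi$, and
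$F^\mu=f^\mu(e)+\pi^{\mu\gamma}\cdot Z_\gamma(e)$.

The antisymmetry of $Y$ must hold for all $\pi$. At $\pi=0$ it shows that $f^\mu$
has the form (\ref{poly}). Its part linear in $\pi$ says that
$\nu_\mu\pi_I^{\mu\gamma}(\der Z^I_\gamma/\der e^J_\beta)\nu_\beta=0$ for all $\pi$
and all covectors $\nu$. For fixed $I,J$, every $\nu$ is thus an eigenvector of the
matrix $\der Z^I_\gamma/\der e^J_\beta$, which must equal
$A^I{}_J\delta^\beta_\gamma$. Differentiating again,
\[
\frac{\der A^I{}_J}{\der e^K_\alpha}\,\delta^\beta_\gamma
=\frac{\der A^I{}_K}{\der e^J_\beta}\,\delta^\alpha_\gamma ,
\]
and the choice $\beta=\gamma\ne\alpha$ shows that $A$ is independent of $e$.
Conversely, all forms obtained in this way satisfy (\ref{ham}). We have proved the
following.

\begin{theorem}\label{t1}
The Hamiltonian $(n-1)$-forms on $C$ are exactly
\begin{equation}\label{F}
F^\mu=f^\mu(e)+\pi^{\mu\gamma}\cdot Z_\gamma,\qquad
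Z^I_\gamma=b^I_\gamma+A^I{}_Je^J_\gamma ,
\end{equation}
where $f$ is an exterior polynomial {\rm(\ref{poly})} in the one-forms $e^I$, and
all coefficients are arbitrary functions of $x$. The bracket $\{F,G\}$ has
\begin{equation}\label{alg}
Z=A_GZ_F-A_FZ_G,\qquad f=Z_F(f_G)-Z_G(f_F),
\end{equation}
where $Z$ acts on $f$ as $Z_\gamma\cdot\der/\der e_\gamma$. At each point these forms
make up a Lie algebra $\mathfrak g_x$ of dimension $\binom{2n}{n-1}+2n^2$, which is
$88$ for $n=4$.
\end{theorem}

The fundamental bracket of \cite{K13} is included, since the form
$\Sigma^{\mu\beta}\cdot a_\beta\,\varpi_\mu$ generates the shift of $\omega$ by $a$.
The form $\omega^{IJ}_\beta\varpi_\mu$, whose bracket with $e$ caused the
difficulty there, is not Hamiltonian on $C$: at fixed $\pi$ it has negative degree
$3-n$ in $e$. The admissible brackets between the connection and the vielbein are
those of $\pi$, and they are all given by (\ref{alg}).

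\section{Quantization}

The forms $\varpi_\mu$ are central in $\mathfrak g_x$. If brackets are to become
ordinary commutators, the $\varpi_\mu$ must act as numbers in an irreducible
representation. These numbers describe a hypersurface element.

Accordingly, let a \emph{cell} $v$ be a point $x$ with $n-1$ independent tangent
vectors $v_a$. Put $\nu_\mu=\varpi_\mu(v_1,\dots,v_{n-1})$, and choose covectors
$\lambda^a$ with $\lambda^a(v_b)=\delta^a_b$. The quantities
\[
q^I_a=e^I(v_a),\qquad p^a_I=\pi_I^{\mu\gamma}\nu_\mu\lambda^a_\gamma,\qquad
\Sigma^a=\Sigma^{\mu\beta}\nu_\mu\lambda^a_\beta
\]
do not depend on that choice. By (\ref{Sigma}), $\Sigma^a$ is a polynomial in $q$
which is linear in each $q_b$ with $b\ne a$ and does not contain $q_a$. We have
\begin{equation}\label{S}
S(q,\omega):=S^\mu\nu_\mu=\Sigma^a(q)\cdot\omega_a,\qquad p^a=-\der S/\der q_a ,
\end{equation}
where $\omega_a=\omega(v_a)$. The value of the form (\ref{F}) on the cell is
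\[
F(v)=f_v(q)+p^a\cdot Z_a,\qquad Z_a=b(v_a)+Aq_a ,
\]
and $f_v$ is a linear combination of $1$ and the minors of $q$.

On $L^2(\mathbb R^{n(n-1)},dq)$ define
\begin{equation}\label{Fhat}
\hat F=f_v(q)-i\hbar\Big(Z_a\cdot\frac{\der}{\der q_a}+\frac{n-1}{2}\tr A\Big).
\end{equation}
The expression in parentheses is the Lie derivative of half-densities along $Z$.
Hence (\ref{alg}) gives
\begin{equation}\label{dirac}
[\hat F,\hat G]=-i\hbar\,\widehat{\{F,G\}} .
\end{equation}
The flow of $Z$ is affine and complete. Therefore $\hat F$ generates a unitary
group of affine substitutions followed by polynomial phases. This group preserves
the Schwartz space, on which $\hat F$ is then essentially self-adjoint
\cite[Thm.~VIII.11]{RS}. The volume of the cell takes over the role of
$1/\varkappa$.

\begin{theorem}\label{t2}
The operators {\rm(\ref{Fhat})} give an irreducible unitary representation of
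$\mathfrak g_x$ for each cell, and only $F=0$ is represented by zero for all cells.
Conversely, let $\rho$ be a unitary representation of the simply connected group of
$\mathfrak g_x$, with generators obeying {\rm(\ref{dirac})}. Suppose that the
$\rho(\varpi_\mu)$ are not all zero, and that the subgroup generated by the forms
of degree $\le1$ in $(e,\pi)$ acts irreducibly. Then $\rho$ is equivalent to
$F\mapsto\hat F+c\tr A$ for some cell and some real $c$.
\end{theorem}

The first assertion holds because the $\hat F$ include all $\hat q^I_a$ and
$\hat p^a_I=-i\hbar\,\der/\der q^I_a$, and because $\hat F$ determines $F(v)$.

For the converse we work on the smooth vectors of $\rho$. By Schur's lemma the
$\rho(\varpi_\mu)$ are numbers $\nu_\mu$, and we choose a cell with this $\nu$. A
form linear in $e$, or in $\pi$, which vanishes on this cell commutes in $\rho$
with all forms of degree $\le1$. It is therefore represented by a number. That
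number is zero, since the form is an eigenvector of $\{E,\cdot\}$ with eigenvalue
$\pm1$, where $E^\mu=\pi^{\mu\gamma}\cdot e_\gamma$. By the Stone-von Neumann
theorem \cite[Thm.~VIII.14]{RS} we may now assume that $D(F):=\rho(F)-\hat F$
vanishes in degree $\le1$. The smooth vectors are preserved by every $\hat F$,
which is a polynomial in $\hat q$ and $\hat p$.

Conjugation by a Weyl operator changes $\rho(F)$ and $\hat F$ by the images of one
and the same form. This form has lower degree than $F$ and has no term with $A$.
If $D$ vanishes on such forms, the symmetric operator $D(F)$ commutes with all Weyl
operators and is a real number. This applies first to degree $2$, so $D(E)$ is a
number. If $f$ is homogeneous of degree $k\ge2$ in $e$ and $D(f)$ is a number, then
$kD(f)=D(\{E,f\})=0$. Induction on $k$ gives $D(f)=0$ for all $f$. Finally, $D$ is
a character of the algebra $\mathfrak{gl}(n)$ of the matrices $A$, hence a multiple
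of the trace. This proves the theorem. The constant $c$ plays no role below,
because Lorentz generators are traceless.

Let $\cK$ be an open set of cells, defined by requiring $\nu$ to lie in a nonempty
open convex cone at each point. A \emph{wave function} is a smooth map
$v\mapsto\Psi(v;q)$ from $\cK$ to the Schwartz space such that
\[
\int|\Psi(v;q)|^2dq=1,\qquad \Psi(vT;qT)=\Psi(v;q)\quad\text{for }T\in SL(n-1).
\]
It is thus a function on a finite-dimensional space, with coordinates $x$, $\nu$
and the tangential components of $e$. We write $\av{\,\cdot\,}$ for mean values at
a given cell.

Diffeomorphisms act by moving the cells at fixed $q$. A local Lorentz
transformation $g(x)$, proper and orthochronous, sends $\omega$ to
$\omega^g=g(\omega-g^{-1}dg)g^{-1}$. Let it act by
\begin{equation}\label{U}
(U_g\Psi)(v;gq)=\exp\Big(\frac i\hbar\,\Sigma^a(q)\cdot g^{-1}dg(v_a)\Big)\Psi(v;q).
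\end{equation}
The phase equals $\exp(i[S(q,\omega)-S(gq,\omega^g)]/\hbar)$ for any $\omega$, which
proves the group law. Conjugation by $U_g$ transforms $\hat q$ and $\hat p$ as $q$
and $p$ transform classically according to (\ref{S}). The whole gauge group
therefore acts, and it preserves the scalar product at each cell. Its generators
are
\begin{equation}\label{K}
\hat K(\xi,\theta)=i\hbar\,\tilde\xi+\hat p^a\cdot\theta q_a-\Sigma^a(q)\cdot\der_a\theta .
\end{equation}
Here $\theta(x)$ lies in the Lorentz algebra, $\der_a\theta=d\theta(v_a)$, and
$\tilde\xi=\xi^\mu\der_\mu+v^\beta_a\der_\beta\xi^\mu\,\der/\der v^\mu_a$ is the lift
of a vector field $\xi$ to the cells. The last two terms of (\ref{K}) are the
operator (\ref{Fhat}) of a Hamiltonian form. No ordering ambiguity arises.

\section{Covariant wave equation for quantum gravity}

We first explain why we do not look for another linear Schr\"odinger equation.

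The colliding plane waves of Szekeres \cite{Sz}, \cite[Ch.~9]{Gr} provide, for any
finite $k$, a $C^k$ vacuum metric $g_{11}$ with the following properties. Its
components depend only on $\max(x^+,0)$ and $\max(x^-,0)$, where $x^\pm$ are null
coordinates. Replacing the second argument, the first, or both by zero gives two
vacuum plane waves $g_{10}$, $g_{01}$ and a flat metric $g_{00}$. The Kretschmann
scalar of $g_{11}$ is not identically zero in the region $x^\pm>0$. For $n>4$ we
add flat directions.

Take a slice $x^++x^-=\mathrm{const}<0$ and a domain of dependence $M_0$ of a part
of it which extends into the collision region. Near each point of the slice at
least one of the two waves is absent.

Let $z$ denote either $e$ or $\omega$, and consider functions $\Psi_\hbar(z,x)$
with values in a finite-dimensional space with any positive norm. We say that
$\Psi_\hbar$ \emph{follows} a field $z(x)$ if, for every $x\in M_0$ and $\delta>0$,
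\[
\lim_{\hbar\to0}\int_{|z-z(x)|>\delta}|\Psi_\hbar|^2dz=0,\qquad
\liminf_{\hbar\to0}\int|\Psi_\hbar|^2dz>0 .
\]
Cauchy data are the values of $\Psi_\hbar$ and of finitely many of its derivatives
on the slice.

\begin{theorem}\label{t3}
For each $\hbar$, let the solutions of a wave equation on $M_0$ form a vector space
in which only zero has vanishing Cauchy data. Then there are no four families of
solutions $\Psi^{ij}_\hbar$, $i,j\in\{0,1\}$, with both of the following properties.
\begin{itemize}
\item[\rm(i)] $\Psi^{ij}_\hbar$ follows a $C^2$ field $z^{ij}$ which describes a part
of $g_{ij}$ in some coordinates and Lorentz frame. For $g_{11}$ this part contains a
point with nonzero Kretschmann scalar.
\item[\rm(ii)] The Cauchy data of two families agree at each point of the slice near
which the two metrics agree.
\end{itemize}
\end{theorem}

By (ii), the combination $\Psi^{11}-\Psi^{10}-\Psi^{01}+\Psi^{00}$ has zero Cauchy
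data, so it vanishes. Suppose that $z^{11}(x)$ differed from the other three values
$z^{ij}(x)$ at some $x$. The norms of the other three functions on a small ball
around $z^{11}(x)$ would tend to zero, and so would that of $\Psi^{11}$, contrary
to (i). Hence $M_0$ is covered by the three closed sets on which $z^{11}$ equals
$z^{10}$, $z^{01}$ or $z^{00}$. The union of their interiors is dense.

The tensor $R_{\alpha\beta}\cdot R_{\gamma\delta}$, where $R$ is the curvature of
$\omega$, is determined by the field $z$. It vanishes for a plane wave, whose
curvature takes values in the bivectors $\ell\we t$ with $\ell$ a fixed null vector
and $t\perp\ell$. By continuity it vanishes identically for $z^{11}$. The
Kretschmann scalar is a contraction of this tensor, so we have a contradiction.

The theorem applies to (\ref{pse}), with any operator ordering, in every linear
class of solutions in which the Cauchy problem has uniqueness. Allowing uniqueness
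up to linearly acting gauge transformations changes nothing, because they fix the
zero solution.

We therefore impose equations of a different kind. A parametrized hypersurface
$x(u)$ carries the cells $v_a=\der x/\der u^a$. If it is divided into cells in a
product state, the mean value of a gauge generator is the sum of the mean values
for the cells. This suggests the \emph{wave equation}
\begin{equation}\label{Q}
\boxed{\ \int\av{\hat K(\xi,\theta)}\,d^{n-1}u=0\ }
\end{equation}
for all parametrized hypersurfaces with cells in $\cK$, and all compactly supported
$\theta$ and tangent $\xi$. With
$\mathcal A_\mu=\av{i\hbar\,\der/\der x^\mu}$ and
$\mathcal A^a_\mu=\av{i\hbar\,\der/\der v^\mu_a}$, its local form is
\[
\der_a\av{\Sigma^a_{IJ}}+\av{\hat p^a_{[I}\,q_{J]a}}=0,\qquad
(\mathcal A_\mu-\der_a\mathcal A^a_\mu)\,v^\mu_b=0 .
\]
Equation (\ref{Q}) is covariant, since conjugation by a gauge transformation
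permutes the generators (\ref{K}). It involves neither a background metric nor a
preferred foliation.

To find solutions we need the classical charges. For fields $(e,\omega)$, put
$R^\alpha{}_\mu=e^\alpha_Ie^\beta_JR^{IJ}_{\mu\beta}$, and let $D$ be the Lorentz
covariant derivative. On any hypersurface,
\begin{align}
&\int\big[p^a\cdot(\Lie_\xi q+\theta q)_a-\Sigma^a\cdot\der_a\theta\big]du
=\int\Sigma^a\cdot(\Lie_\xi\omega-D\theta)_a\,du\nonumber\\
&\qquad=\int\Big[\frac{\fe}{\kappa}\,\nu_\alpha R^\alpha{}_\mu\xi^\mu
+(\theta-\iota_\xi\omega)\cdot\nu_\alpha D_\beta\Sigma^{\alpha\beta}\Big]du .
\label{charge}
\end{align}
For the first equality, the Lorentz invariance of $S$ gives
$p^a\cdot\theta q_a=\Sigma^a\cdot[\theta,\omega_a]$, and
$\Lie_\xi S=-p^a\cdot(\Lie_\xi q)_a+\Sigma^a\cdot(\Lie_\xi\omega)_a$ is a divergence.
The second follows from $\Lie_\xi\omega=\iota_\xi R+D\iota_\xi\omega$ and an
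integration by parts. Recall that $D_\beta\Sigma^{\alpha\beta}=0$ is the Palatini
equation, which holds exactly when $\omega$ is the Levi-Civita connection of $e$.

Now let $(e,\omega)$ be any smooth fields, and let $\cK$ consist of the cells with
future timelike $\nu$. Denote by $\gamma_{ab}=-e(v_a)\cdot e(v_b)$ the induced
metric and by $N$ the unit normal to the vectors $e(v_a)$. The form
$h=2N\otimes N-\eta$ is positive. Put
\begin{equation}\label{coh}
\Psi=c(v)\exp\Big(-\frac i\hbar S(q,\omega)-\frac{\gamma^{ab}h(y_a,y_b)}{4\sigma^2}\Big),
\qquad y_a=q_a-e(v_a),
\end{equation}
where $\sigma>0$ and $c(v)>0$ is the normalization factor.

\begin{theorem}\label{t4}
For all $\hbar,\sigma>0$, the mean value of every Hamiltonian form in the state
{\rm(\ref{coh})} equals its classical value on $(e,\omega)$. The state solves
{\rm(\ref{Q})} if and only if $\omega$ is the Levi-Civita connection of $e$ and the
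metric is Einstein, that is, $R_{\mu\nu}=\mathrm{const}\cdot g_{\mu\nu}$.
\end{theorem}

The real Gaussian factor contributes nothing to the mean of the derivative term in
(\ref{Fhat}). Hence $\av{\hat F}=\av{f_v-Z_a\cdot\der S/\der q_a}$. This polynomial
is affine in each of $q_1,\dots,q_{n-1}$ separately. By an $SL(n-1)$ transformation
we can make $\gamma_{ab}$ diagonal, and then these vectors are independent random
variables. The mean of the polynomial is therefore its value at $q_a=e(v_a)$, which
is $F(v)$.

Similarly, the real normalized factor does not contribute to $\av{i\hbar\tilde\xi}$,
which equals $\av{\Sigma^a}\cdot(\Lie_\xi\omega)_a$. Thus the left side of (\ref{Q})
is exactly (\ref{charge}), and it vanishes for an Einstein metric with its
Levi-Civita connection. Conversely, $\theta$ is arbitrary and $\nu$ ranges over an
open set, so (\ref{Q}) implies the Palatini equation. It then gives
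$\nu_\alpha R^\alpha{}_\mu\xi^\mu=0$ whenever $\nu(\xi)=0$. An open set of covectors
are eigenvectors of $R^\alpha{}_\mu$, which is therefore a multiple of the identity.
The contracted Bianchi identity makes the factor constant.

\section{Classical limit}

Let $\Psi$ be an arbitrary wave function, with mean values $\bar q(v)$ and
$\bar p(v)$ of $\hat q$ and $\hat p$. Given an $SL(n-1)$-invariant real function
$\varphi(v)$, separate the mean motion as in \cite{Hepp}:
\[
\Psi=\exp\Big(\frac i\hbar(\varphi+\bar p^a\cdot y_a)\Big)\chi(v;y),\qquad y=q-\bar q .
\]
The means of $y$ and $-i\hbar\der_y$ in $\chi$ vanish. Substitution in (\ref{K})
gives the exact Ehrenfest identity
\begin{align}
\av{\hat K}&=\bar p^a\cdot(\tilde\xi\bar q_a+\theta\bar q_a)
-\Sigma^a(\bar q)\cdot\der_a\theta-\tilde\xi\varphi+r,\label{ehr}\\
r&=i\hbar(\chi,\tilde\xi\chi)-i\hbar(\chi,\theta y_a\cdot\der_{y_a}\chi)
-\big(\av{\Sigma^a}-\Sigma^a(\bar q)\big)\cdot\der_a\theta .\nonumber
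\end{align}
In fixed units and with any auxiliary Euclidean norms, we measure the fluctuations by
\[
\Delta=\av{|y|^2+|y|^{n-2}}+\|y\chi\|\,\|\hbar\der_y\chi\|+\hbar\|d_{\cK}\chi\| ,
\]
where $d_{\cK}$ differentiates with respect to the cell at fixed $y$. The
Cauchy-Schwarz inequality bounds the first two terms of $r$. In the last one the
linear term of the Taylor expansion of $\Sigma^a$ has zero mean. Hence, on compact
sets of cells,
\begin{equation}\label{bound}
|r|\le\mathrm{const}\cdot\Delta ,
\end{equation}
with a constant depending only on $\xi$, $\theta$ and a bound for $\bar q$.

A family $\Psi_\hbar$ has the \emph{classical limit} $(q,p,\varphi)$ if
$\Delta\to0$ locally uniformly and $(\bar q,\bar p,\varphi_\hbar)$ converge locally
in $C^1$ to these smooth functions on $\cK$. The limit is \emph{nondegenerate} if
the $q_a(v)$ span a spacelike hyperplane for every cell, and the normals of these
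hyperplanes span $\mathbb R^n$ at every $x$. No relation is assumed between the
data on different hyperplanes.

The states (\ref{coh}) with $\sigma^2=\hbar$ and $\varphi=-S(e(v),\omega)$ have a
nondegenerate limit with $q_a=e(v_a)$. For them $\Delta=O(\hbar)$, because $y$ is of
order $\sqrt\hbar$ and the phase of $\chi$ is $\hbar^{-1}$ times a polynomial
vanishing to second order in $y$. Every Einstein metric is therefore a classical
limit of exact solutions. We now prove the converse.

\begin{theorem}\label{t5}
Let $(q,p,\varphi)$ be a nondegenerate classical limit of solutions of
{\rm(\ref{Q})}. Then $q_a=e(v_a)$ for a unique invertible smooth vielbein $e$ on $M$,
and its metric is Einstein. The momentum $p^a$ differs from its value for the
Levi-Civita connection only by a multiple of $\gamma^{ab}q_b$.
\end{theorem}

By (\ref{ehr}) and (\ref{bound}), the limit satisfies
\begin{equation}\label{lim}
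\int\big[p^a\cdot(\tilde\xi q_a+\theta q_a)-\Sigma^a(q)\cdot\der_a\theta
-\tilde\xi\varphi\big]du=0
\end{equation}
on all hypersurfaces with cells in $\cK$. We draw the consequences in three steps.

\medskip\noindent\emph{The bivectors $\Sigma^a$ come from a form.}
Put $\xi=0$. Then $\der_a\Sigma^a$ depends only on the cell. The second derivatives
of $x(u)$ at a given cell are arbitrary, so $\der\Sigma^a/\der v^\mu_b$ is
antisymmetric in $a,b$. The set of cells over $x$ is connected, and $\Sigma^a$ is
therefore a polynomial (\ref{poly}) in $v$. Equivariance under $SL(n-1)$ makes each
coefficient an invariant tensor in its upper indices. Only the term with $n-1$
upper indices survives, and it is proportional to the $\epsilon$ symbol. Thus there
is a linear map $B:\Lambda^2T^*_xM\to\Lambda^2\mathbb R^{n*}$ with
\[
\Sigma^a(q(v))=B(\nu\we\lambda^a).
\]

\medskip\noindent\emph{The form comes from a vielbein.}
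Let $N(\nu)$ be a nonzero covector annihilating the $q_a(v)$. By (\ref{Sigma}), the
$\Sigma^a(q)$ are a basis of $N\we\mathbb R^{n*}$. So $B$ maps $\nu\we T^*_xM$ onto
$N(\nu)\we\mathbb R^{n*}$. The normals span $\mathbb R^{n*}$, hence $B$ is onto and
therefore bijective. If $\nu,\nu'$ in the cone are independent, it follows that
$N,N'$ are independent too. Moreover $B(\nu\we\nu')$ lies in the intersection of the
two images, so it is a nonzero multiple of $N\we N'$.

Choose a basis $\nu^1,\dots,\nu^n$ in the cone and write $N^i=N(\nu^i)$. Then
\[
B(\nu^i\we\nu^j)=c_{ij}N^i\we N^j,\qquad c_{ij}=c_{ji}\ne0\quad(i\ne j),
\]
and the $N^i$ are a basis because $B$ is onto. The covector $\nu=\sum_i\nu^i$ also
lies in the cone, and we write $N(\nu)=\sum_ik_iN^i$. Since $B(\nu\we\nu^j)$ is
proportional to $N(\nu)\we N^j$, we get $c_{ij}=k_il_j$ for some numbers $l_j$. All
$k_i$ are thus nonzero, and the symmetry of $c_{ij}$ shows that $l_j/k_j$ is
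independent of $j$. So $B$ is a multiple of the exterior square of the isomorphism
$\nu^i\mapsto k_iN^i$.

Regard this isomorphism as the inverse of a vielbein $e'$ at $x$. By (\ref{Sigma}),
$\Sigma^a(q)=c\,\Sigma^a(e'(v))$, with $c\ne0$ independent of the cell. The two sets
of vectors span the same hyperplane, so $q=e'(v)T$ for an invertible matrix $T$.
The transformation law of $\Sigma^a$ gives $(\det T)\,T^{-1}=c\,\mathbf 1$. Hence
$T=t\,\mathbf 1$ with $t^{n-2}=c$, and $t$ is independent of the cell by continuity.
The vielbein $e=te'$ satisfies $q_a=e(v_a)$. This equation determines it and shows
that it is smooth in $x$.

\medskip\noindent\emph{The metric is Einstein.}
Let $\omega$ be the Levi-Civita connection of $e$, and write $p=p(e,\omega)+\delta p$.
By (\ref{charge}) and (\ref{lim}), $\delta p^a\cdot\theta q_a=0$ for all $\theta$.
Therefore
\[
\delta p^a=-w\,s^{ab}q_b,\qquad s^{ab}=s^{ba},\qquad w=(\det\gamma)^{1/2}.
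\]
By equivariance, the tangential tensor $s$ and the phase $\varphi$ depend only on
$x$, the unit normal $m$ of the cell, and its volume $w$. With $\nabla$ the
connection of $\gamma$, we have on a hypersurface
\[
\delta p^a\cdot\tilde\xi q_a=w\,s^{ab}\nabla_a\xi_b,\qquad
\tilde\xi\varphi=\xi^a\der_a\varphi+(\der_a\xi^a)\,w\der_w\varphi,\qquad
\fe\nu=\pm w\,m .
\]
Fix a constant $w>0$. Every hypersurface can be parametrized locally so that all
its cells have this volume. Integration by parts in (\ref{lim}) then gives
\begin{equation}\label{div}
\pm\kappa^{-1}R_{\mu\beta}\,m^\mu v^\beta_a=\nabla_b\tau^b{}_a,\qquad
\tau:=s+\frac{\varphi-w\der_w\varphi}{w}\,\gamma .
\end{equation}

At fixed $x$, the symmetric tensor $\tau(x,m)$ is a tensor field on a connected open
part of the unit hyperboloid, whose tangent space at $m$ is $m^\perp$. Let $\nabla'$
be the Levi-Civita derivative of the hyperboloid, and let $k_b{}^d$ be the
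derivative of $m^d$ along the hypersurface, that is, its second fundamental form.
The chain rule gives
\[
\nabla_b\tau^b{}_a=k^{bd}\,\nabla'_d\tau_{ba}+(\text{terms depending only on the cell}).
\]
The symmetric tensor $k$ can be chosen freely at a given cell, and the left side of
(\ref{div}) does not depend on it. Hence $\nabla'_d\tau_{ba}$ is antisymmetric in
$d,b$. It is also symmetric in $b,a$, so it vanishes. A parallel symmetric tensor
on hyperbolic space commutes with all curvature operators, which span
$\mathfrak{so}(n-1)$. Thus $\tau=\mu(x)\gamma$, and in particular $s$ is a multiple
of $\gamma$.

Equation (\ref{div}) now reads
$R_{\alpha\beta}m^\alpha t^\beta=\pm\kappa\,t^\beta\der_\beta\mu$ for $t\perp m$.
Fix $t\ne0$ and vary $m$ in an open piece of the unit hyperboloid of $t^\perp$. The
left side is linear in $m$ and the right side is constant. The piece lies in no
affine hyperplane of $t^\perp$, so both sides vanish. As in Theorem~\ref{t4}, it
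follows that $R_{\alpha\beta}=\mathrm{const}\cdot g_{\alpha\beta}$. This completes
the proof.

\medskip
The trace term in $p$ cannot be excluded. Multiplication by
$\exp(ic\det(q_a\cdot q_b)/\hbar)$ commutes with all the generators (\ref{K}), and
it produces such a term without changing the metric. Note also that $\Lambda$ does
not occur in (\ref{Q}). It reappears as a constant of integration, as it does for
the trace-free Einstein equations \cite{Ellis}.

\section{Conclusion}

The Hamiltonian $(n-1)$-forms of vielbein gravity make up a finite-dimensional Lie
algebra at each point, and Dirac's rule can be satisfied on all of it. The
resulting representations are labelled by hypersurface elements. They have
commuting vielbein operators and a positive scalar product, and they carry an exact
action of the gauge group. The wave equation (\ref{Q}) has an exact solution for
every Einstein metric and has no other nondegenerate classical limit. For
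$(n-1)$-forms, the three difficulties of \cite{K13} recalled in the Introduction are
thereby removed. The price is that the Clifford representation and the linear
equation (\ref{pse}) are given up. Theorem~\ref{t3} shows that linear deterministic
evolution of locally prepared states could not have been kept.

The construction is not a complete quantum dynamics. Equation (\ref{Q}) imposes the
constraints on mean values, not as operator equations, and it does not determine
the shape of a wave packet from initial data. Theorem~\ref{t5} identifies the limits
of concentrating families, but does not say that all solutions concentrate.
Correlations between different cells, degenerate limits and the coupling to matter
have not been considered.

\end{document}
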